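\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Equality in the plank theorems]{\bf Equality in the Plank Theorems of Bang and Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all cases of equality in Bang's solution of Tarski's plank problem and in Ball's plank theorem for symmetric convex bodies, for any finite number of planks in any dimension. A covering whose total width is the minimal width of the body comes either from an increasing chain of height functions or from an equilateral triangle. A covering of a symmetric body with total relative width one consists, once adjacent parallel planks are merged, of centered planks with linearly independent normals. It splits into blocks of three explicit kinds, one of which covers the $d$-dimensional cube by planks in $d$ different directions.
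\end{abstract}

\maketitle

\section{\bf Introduction.}
\label{sec:intro}

A {\it plank} in $\RR^d$ is a set
$$P=\{x:|f(x)-m|\leq w\},$$
where $f$ is a nonzero linear functional and $w>0$. Its width is the distance between its two boundary hyperplanes. If $K$ is a convex body, that is, a compact convex set with interior points, the minimal width $\omega(K)$ is the least width of a plank containing $K$, and the {\it relative width} of $P$ is $2w/(\max_K f-\min_K f)$. Suppose that finitely many planks cover $K$. Answering a question of Tarski, Bang \cite{bang} proved that their total width is at least $\omega(K)$. He conjectured that their total relative width is at least $1$, and Ball \cite{ball} proved this when $K$ is centrally symmetric. We refer to \cite{ver} for the history and applications of these two theorems.

Both bounds are attained by cutting one plank into parallel pieces, but there are other cases of equality. An equilateral triangle is covered by any three planks laid along its sides whose widths add up to the altitude (cf., \cite{bez}), and a square is covered by two planks of relative width $1/2$ laid along its diagonals. The question of when equality occurs was studied by Hunter \cite{hun}, who answered it, for relative widths, in two planar situations: two planks covering a convex body, and three planks covering a triangle; see also \cite{gar}. For the disk, the classical proof by Archimedes' theorem shows that only parallel planks give equality, and Bakaev and Yehudayoff \cite{by} have recently proved a stability theorem. For the analogous problem of covering a sphere by zones, equality was characterized by Jiang and Polyanskii \cite{jp}. We know of no earlier description of the equality cases of either plank theorem for general bodies.

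We give such a description here, with no restriction on the dimension or on the finite number of planks. In Bang's theorem (Theorem \ref{th:bang}) the equilateral triangle is the only exception to the following pattern: there are affine functions $h_i$ with unit gradients such that
$$0\leq h_1\leq \cdots\leq h_n\leq \omega(K) \ \hbox{ on } K,$$
and the planks are $\{t_{i-1}\leq h_i\leq t_i\}$ for a subdivision of $[0,\omega(K)]$. In Ball's theorem (Theorem \ref{th:ball}) every case of equality is assembled from single planks and two infinite families. The first family contains the covering of the cube $[-1,1]^d$ by the planks
\begin{equation}
\label{eqn:cube}
|-y_1-\cdots-y_{i-1}+y_i+\cdots+y_d|\leq 1,\qquad i=1,\ldots,d,
\end{equation}
each of relative width $1/d$. These cover by the change-of-sign argument used by Knuth \cite{knu} to balance binary words. The second family comes from the fact that among $2q-1$ nonzero numbers some $q$ have the same sign. It follows that in both theorems only parallel planks give equality if $K$ is smooth or strictly convex, and that in Ball's theorem at most $d$ directions can occur.

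Bang's proof selects one sign vector maximizing a quadratic function. We study the graph formed by all the maximizers. In section \ref{sec:signs} we attach a supporting functional of $K$ to each vertex of this graph, and in section \ref{sec:avg} we show that these functionals can be averaged so as to eliminate any prescribed set of planks. In the Euclidean case this forces the graph to be a tree with at most three leaves, as we verify in section \ref{sec:bang}. In section \ref{sec:var} we turn to symmetric bodies, and use the variational form of Ball's argument due to Akopyan and Polyanskii \cite{ap} to bring them into the same framework. The covering is split into blocks in section \ref{sec:split}, and the blocks are identified in section \ref{sec:blocks}.

We do not treat relative widths for bodies without a center of symmetry. Our method needs the symmetry of the matrix in (\ref{eqn:A}) below, which we obtain only in the two settings just described.

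\section{\bf Extremal sign vectors and their multipliers.}
\label{sec:signs}

In this section and the next, $K$ is a convex body covered by the planks
$$P_i=\{x:|f_i(x)-m_i|\leq w_i\},\quad i=1,\ldots,n,\qquad w_1+\cdots+w_n=1.$$
We suppose given points $a_i^+,a_i^-\in K$ such that, with $u_i:=\frac12(a_i^+-a_i^-)$,
\begin{equation}
\label{eqn:A}
A_{ij}:=f_i(u_j)\quad\hbox{satisfies}\quad A_{ij}=A_{ji},\quad A_{ii}=1.
\end{equation}
We place the origin at $\frac12\sum_j w_j(a_j^++a_j^-)$. To {\it reverse} the index $i$ means to change the signs of $f_i$ and $m_i$ and to interchange $a_i^+$ and $a_i^-$. This preserves $P_i$ and (\ref{eqn:A}). We write $e_1,\ldots,e_n$ for the standard basis of $\RR^n$, and $f_\xi:=\sum_i\xi_if_i$ for $\xi\in\RR^n$.

For $\e\in\{\pm1\}^n$, let $\e^i$ be obtained from $\e$ by changing the $i$-th sign, and put
$$x_\e:=\sum_j w_ja_j^{\e_j}=\sum_j w_j\e_ju_j\in K,$$
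\begin{equation}
\label{eqn:delta}
\delta_i(\e):=\e_i(f_i(x_\e)-m_i)-w_i=\e_i\Bigl(\sum_{j\neq i}A_{ij}w_j\e_j-m_i\Bigr).
\end{equation}
Following Bang \cite{bang}, consider
$$\Phi(\e):=\sum_{i<j}w_iw_jA_{ij}\e_i\e_j-\sum_i w_im_i\e_i,$$
so that $\Phi(\e)-\Phi(\e^i)=2w_i\delta_i(\e)$. We join two maximizers $\e,\e^i$ of $\Phi$ by an edge with label $i$, and we fix a connected component $\G$ of the resulting graph. For $\e\in\G$ all $\delta_i(\e)$ are nonnegative, and we set
$$I(\e):=\{i:\delta_i(\e)=0\}=\{i:x_\e\in P_i\}=\{i:\e^i\in\G\}.$$
For $j\neq i$ we have
\begin{equation}
\label{eqn:flip}
\delta_j(\e^i)=\delta_j(\e)-2w_i\e_i\e_jA_{ij}.
\end{equation}
Hence, for distinct $i,j\in I(\e)$,
\begin{equation}
\label{eqn:obtuse}
\e_i\e_jA_{ij}\leq0,\ \hbox{ with equality if and only if } j\in I(\e^i).
\end{equation}

A {\it multiplier} at $\e\in\G$ is a nonzero vector $\xi\in\RR^n$, vanishing outside $I(\e)$, such that $\e_i\xi_i\geq0$ for all $i$ and $f_\xi(x_\e)=\max_Kf_\xi$. We allow $f_\xi=0$.

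\begin{lemma}
\label{l:mult}
There is a multiplier at every $\e\in\G$. Any multiplier $\xi$ at $\e$ satisfies
\begin{equation}
\label{eqn:face}
f_\xi(a_j^{\e_j})=\max_Kf_\xi=\sum_i(\xi_im_i+|\xi_i|w_i),\qquad j=1,\ldots,n.
\end{equation}
\end{lemma}

\begin{proof}
Since $x_\e$ is covered, $I:=I(\e)$ is not empty. If some $y\in K$ had $\e_if_i(y-x_\e)>0$ for all $i\in I$, then $x_\e+t(y-x_\e)$ would be uncovered for small $t>0$. Thus the convex set $\{(\e_if_i(y-x_\e))_{i\in I}:y\in K\}$ misses the open positive orthant of $\RR^I$. Separating the two gives numbers $\lambda_i\geq0$, not all zero, with $\sum_{i\in I}\lambda_i\e_if_i(y-x_\e)\leq0$ on $K$, and we take $\xi_i=\lambda_i\e_i$.

The first equality in (\ref{eqn:face}) holds because $x_\e$ is a convex combination, with positive coefficients, of the points $a_j^{\e_j}\in K$. The second holds because $f_i(x_\e)=m_i+\e_iw_i$ for $i\in I$.
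\end{proof}

\section{\bf Averaging the multipliers.}
\label{sec:avg}

We fix a multiplier $\xi(\e)$ at each $\e\in\G$.

\begin{proposition}
\label{p:avg}
Let $\sigma\in\G$, let $S\subset\{1,\ldots,n\}$, and let $\HH$ be the set of $\e\in\G$ which agree with $\sigma$ on $S$. Then some convex combination $\eta$ of the vectors $\xi(\e)$, $\e\in\HH$, vanishes outside $S$. If $S\neq\emptyset$, then $\eta\neq0$, and
$$\sigma_j\eta_j\geq0,\qquad f_\eta(a_j^{\sigma_j})=\max_Kf_\eta\qquad (j\in S).$$
\end{proposition}

\begin{proof}
If there is no such combination, separation gives numbers $b_k$, $k\notin S$, with
$$\sum_{k\notin S}b_k\xi_k(\e)<0\quad\hbox{for all }\e\in\HH.$$
Choose $\e\in\HH$ maximizing $\sum_{k\notin S}b_k\e_k$. If $k\notin S$ and $\xi_k(\e)\neq0$, then $\e^k\in\HH$, so $b_k\e_k\geq0$ and therefore $b_k\xi_k(\e)\geq0$. This is a contradiction.

Now let $j\in S$. Each $\e\in\HH$ has $\sigma_j\xi_j(\e)\geq0$, and by (\ref{eqn:face}) each $f_{\xi(\e)}$ is maximal at the same point $a_j^{\sigma_j}$. Both properties pass to $\eta$. Averaging (\ref{eqn:face}) also gives $f_\eta(a_j^{\sigma_j})-\sum_i\eta_im_i>0$, so $\eta\neq0$.
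\end{proof}

\begin{corollary}
\label{c:avg}
For each $i$ and each sign $\tau$, some $\e\in\G$ has $\tau\xi_i(\e)>0$, and $\tau f_i$ attains its maximum over $K$ at $a_i^\tau$. Every index labels an edge of $\G$, and the vectors $\xi(\e)$ span $\RR^n$.
\end{corollary}

\begin{proof}
Take any $\sigma\in\G$ and $S=\{i\}$. Then $\eta$ is a positive multiple of $\sigma_ie_i$. In particular some $\e\in\G$ has $\xi_i(\e)\neq0$, so that $\e^i\in\G$ as well. Hence we may choose $\sigma$ with $\sigma_i=\tau$, and all the assertions follow.
\end{proof}

\section{\bf Coverings of least total width.}
\label{sec:bang}

By a {\it height function} we mean an affine function on $\RR^d$ whose gradient has Euclidean length one.

\begin{theorem}
\label{th:bang}
Let $K\subset\RR^d$ be a convex body of minimal width $\omega$. Planks $P_1,\ldots,P_n$ cover $K$ and have total width $\omega$ if and only if one of the following holds.

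\noindent a) After renumbering the planks, there are height functions $h_1,\ldots,h_n$ and numbers $0=t_0<t_1<\cdots<t_n=\omega$ such that
$$0\leq h_1\leq\cdots\leq h_n\leq\omega\ \hbox{ on } K,\qquad P_i=\{t_{i-1}\leq h_i\leq t_i\}.$$

\noindent b) There are height functions $g_1,g_2,g_3$, nonnegative on $K$, with $g_1+g_2+g_3\equiv\omega$, and the $P_i$ are obtained by cutting three planks $\{0\leq g_k\leq s_k\}$, where $s_1+s_2+s_3=\omega$, into parallel pieces.
\end{theorem}

In case b) each $g_k$ must take the value $\omega$ on $K$, so that $K$ has an equilateral triangle of altitude $\omega$ as an orthogonal projection.

The conditions are sufficient. In case a), given $x\in K$, let $i$ be the least index with $h_i(x)\leq t_i$; then $h_i(x)\geq t_{i-1}$ and $x\in P_i$. In case b) we cannot have $g_k(x)>s_k$ for all three $k$.

For the converse we scale so that $\omega=2$ and write $f_i=\langle u_i,\cdot\rangle$ with $|u_i|=1$. Then $\sum w_i=1$. The body $K-K$ contains the ball of radius $2$ about the origin, so there are $a_i^\pm\in K$ with $a_i^+-a_i^-=2u_i$. The matrix $A$ is the Gram matrix of the $u_i$, and sections \ref{sec:signs} and \ref{sec:avg} apply.

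\begin{lemma}
\label{l:tree}
The graph $\G$ is a tree in which each label occurs on exactly one edge.
\end{lemma}

\begin{proof}
We claim that for $i\neq j$ the pair $(\e_i,\e_j)$ does not take all four values on $\G$. Two different edges with label $i$ would differ in some coordinate $j\neq i$ and produce all four values, and a cycle uses each of its labels at least twice. So the lemma follows from the claim and Corollary \ref{c:avg}.

If $u_i,u_j$ are parallel, we may assume $u_i=u_j$. The value $(+,-)$ gives $m_i+w_i\leq f_i(x_\e)\leq m_j-w_j$, so $m_i<m_j$, while $(-,+)$ gives $m_j<m_i$. These cannot both occur.

Let $u_i,u_j$ be independent, and suppose all four values occur. For $a\in K$ let $C(a)$ be the convex cone of vectors $z$ such that $\langle z,\cdot\rangle$ is maximal over $K$ at $a$. It contains no line, and $\pm u_i\in C(a_i^\pm)$ by Corollary \ref{c:avg}. Proposition \ref{p:avg}, applied to $S=\{i,j\}$ and the values $(+,-)$ and $(-,+)$, gives nonzero vectors
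$$\alpha u_i-\beta u_j\in C(a_i^+)\cap C(a_j^-),\qquad -\alpha'u_i+\beta'u_j\in C(a_i^-)\cap C(a_j^+),$$
with $\alpha,\beta,\alpha',\beta'\geq0$. If $\beta,\beta'>0$, then for small $t>0$ the vector $z=u_i-tu_j$ lies in $C(a_i^+)$ and $-z$ lies in $C(a_i^-)$. The width of $K$ in the direction $z$ is then $2\langle z,u_i\rangle/|z|<2$, which is impossible. Thus $\beta\beta'=0$, and in the same way $\alpha\alpha'=0$. It follows that one of the two statements
$$u_i\in C(a_j^-),\ u_j\in C(a_i^-);\qquad -u_i\in C(a_j^+),\ -u_j\in C(a_i^+)$$
is true. Reversing $j$ and using the other two values, we find that one of
$$u_i\in C(a_j^+),\ -u_j\in C(a_i^-);\qquad -u_i\in C(a_j^-),\ u_j\in C(a_i^+)$$
is true as well. Each of the four combinations puts a line in one of the cones, a contradiction.
\end{proof}

\begin{lemma}
\label{l:bary}
The affine functions
$$p_\e(x):=\sum_{i\in I(\e)}\bigl(w_i-\e_i(f_i(x)-m_i)\bigr),\qquad\e\in\G,$$
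are nonnegative on $K$, and their sum is identically $2$.
\end{lemma}

\begin{proof}
The edge with label $i$ contributes $2w_i$ to the sum, which is therefore $2$. By Lemma \ref{l:tree} and Corollary \ref{c:avg}, $\xi_i(\e)\neq0$ exactly at the two ends of this edge. Proposition \ref{p:avg} with $S=\emptyset$ gives a convex combination $\sum\nu(\e)\xi(\e)=0$. If $\nu$ is positive at one end of an edge, it is positive at the other, so $\nu>0$ on $\G$. Replacing $\xi(\e)$ by $\nu(\e)\xi(\e)$, we may assume that $|\xi_i|$ has the same value $\mu_i>0$ at both ends of the edge $i$. Then, for $\tau=\pm1$,
$$\sum_{\e\in\G,\ \e_i=\tau}\xi(\e)=\tau\mu_ie_i.$$
By (\ref{eqn:face}),
$$\sum_{\e\in\G}\max_Kf_{\xi(\e)}=\mu_if_i(a_i^+)-\mu_if_i(a_i^-)=2\mu_i.$$
Hence the $\mu_i$ are all equal, and we may take them to be $1$. Now (\ref{eqn:face}) shows that $p_\e=\max_Kf_{\xi(\e)}-f_{\xi(\e)}\geq0$ on $K$.
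\end{proof}

We now finish the proof of Theorem \ref{th:bang}.

\begin{proof}
Deleting the edge $i$ divides $\G$ into the subtrees $\{\e_i=-1\}$ and $\{\e_i=1\}$. Let $h_i$ be the sum of the $p_\e$ over the first subtree, and let $c_i$ be the total width of the planks labeling its edges. Then $h_i=c_i+w_i+f_i-m_i$, so $h_i$ is a height function and
\begin{equation}
\label{eqn:edge}
P_i=\{c_i\leq h_i\leq c_i+2w_i\}.
\end{equation}

\noindent{\sl Case I: $\G$ is a path.} Number the edges in order, and reverse indices so that the initial vertex is $(-1,\ldots,-1)$. Then Lemma \ref{l:bary} and (\ref{eqn:edge}) give a), with $t_i=2(w_1+\cdots+w_i)$.

\medskip

\noindent{\sl Case II: $\G$ has at least three leaves.} Let $g_1,g_2,g_3$ be the functions $p_\e$ at three of them. These are height functions, with gradients $v_1,v_2,v_3$. For $k\neq l$ the function $g_k+g_l$ takes its values on $K$ in $[0,2]$. As $\omega=2$, this forces $|v_k+v_l|\leq1$. Therefore
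$$|v_1+v_2+v_3|^2=\sum_{k<l}|v_k+v_l|^2-3\leq0,$$
and $g_1+g_2+g_3$ is constant. Since $g_1(K)$ is an interval of length at least $2$ contained in $[0,2]$, the constant is $2$. By Lemma \ref{l:bary} all the other $p_\e$ vanish identically. Thus there is no fourth leaf, and $\G$ consists of three paths issuing from one vertex. Reverse indices so that each subtree $\{\e_i=-1\}$ is the one not containing this vertex. Then $h_i=g_k$ along the $k$-th path, and (\ref{eqn:edge}) gives b).
\end{proof}

\begin{corollary}
\label{c:bang}
If $K$ is smooth or strictly convex, the planks in a finite covering of total width $\omega(K)$ are parallel.
\end{corollary}

\begin{proof}
In case a) there are $y,z\in K$ with $h_n(y)=0$ and $h_1(z)=\omega$. All the $h_i$ vanish at $y$ and equal $\omega$ at $z$. If $h_i\neq h_{i+1}$, then $K$ has two supporting hyperplanes at $y$, and $[y,z]$ lies in the supporting hyperplane $\{h_i=h_{i+1}\}$. In case b), choose $z_k\in K$ with $g_k(z_k)=\omega$. Then $g_2$ and $g_3$ vanish at $z_1$, and $g_3$ vanishes on $[z_1,z_2]$.
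\end{proof}

\noindent{\bf Example.} The normals in a) can span $\RR^d$. Let $d\geq2$, let $0<s\leq 1/(2\sqrt{d-1})$, and for $i=1,\ldots,d$ put
$$u_i=\bigl(\underbrace{s,\ldots,s}_{i-1},\underbrace{-s,\ldots,-s}_{d-i},\sqrt{1-(d-1)s^2}\bigr),\qquad h_i=\langle u_i,\cdot\rangle.$$
The simplex $K=\{0\leq h_1\leq\cdots\leq h_d\leq1\}$ has barycentric coordinates with gradients $u_1,2se_1,\ldots,2se_{d-1},-u_d$. The sum of any subset of these has length at most $1$. By convexity, the same bound holds for the gradient of every affine function mapping $K$ into $[0,1]$. Hence $\omega(K)=1$, and a) applies.

\section{\bf Symmetric bodies, and a variational problem.}
\label{sec:var}

From now on $K$ is the unit ball of a norm $\|\cdot\|$ on $\RR^d$. We normalize $\|f_i\|=1$ in the dual norm, so that $w_i$ is the relative width of $P_i$. Two planks {\it abut} if they lie on opposite sides of a common boundary hyperplane. Replacing them by their union changes neither the covered set nor the total relative width. It is therefore enough to describe coverings in which no two planks abut.

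We define three kinds of {\it block}. A block is a set $J$ of indices, with an associated seminorm $N_J$. To write $N_J$ down we number $J$ as $1,\ldots,r$, we allow any $f_i$ to be replaced by $-f_i$, and we put $W_J:=w_1+\cdots+w_r$.

\medskip

\noindent i) A {\it single} block has $r=1$ and $N_J(x):=|f_1(x)|$.

\medskip

\noindent ii) A {\it cyclic} block has $r\geq3$ and, with $f_{r+1}:=-f_1$ and $w_{r+1}:=w_1$,
$$N_J(x):=W_J\max_{1\leq k\leq r}\frac{|f_k(x)-f_{k+1}(x)|}{w_k+w_{k+1}}.$$

\noindent iii) A {\it majority} block has $r=2q-1\geq5$, $w_1=\cdots=w_r$, and
$$N_J(x):=\frac rq\max_{Q\subset J,\ |Q|=q}\Bigl|\sum_{i\in Q}f_i(x)\Bigr|.$$

\begin{theorem}
\label{th:ball}
Let $P_i=\{|f_i-m_i|\leq w_i\}$, $i=1,\ldots,n$, be planks with $\|f_i\|=1$ and $\sum w_i=1$, no two of which abut. They cover $K$ if and only if all $m_i=0$ and $\{1,\ldots,n\}$ can be partitioned into single, cyclic and majority blocks so that
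\begin{equation}
\label{eqn:main}
\sum_JN_J(x)\leq\|x\|\qquad(x\in\RR^d).
\end{equation}
In this case $f_1,\ldots,f_n$ are linearly independent.
\end{theorem}

Sufficiency is again simple. Suppose $|f_i(x)|>w_i$ for all $i$. Then $N_J(x)>W_J$ for every block. For a cyclic block this is because the sequence $f_1(x),\ldots,f_r(x),-f_1(x)$ changes sign, and for a majority block it is because $q$ of the numbers $f_i(x)$ have the same sign. Now (\ref{eqn:main}) gives $\|x\|>1$.

\medskip

\noindent{\bf Example.} Every collection of blocks with $\sum w_i=1$ occurs. Let $f_1,\ldots,f_n$ be the coordinates on $\RR^n$ and define $\|x\|:=\sum_JN_J(x)$. The argument just given shows that the planks $\{|f_i|\leq w_i\}$ cover the unit ball. For $i\in J$ let $u_i$ be the vector supported in $J$ with $f_i(u_i)=1$ and, for the other $j\in J$,
$$f_j(u_i)=1-\frac1{W_J}\sum_{k=\min(i,j)}^{\max(i,j)-1}(w_k+w_{k+1})\qquad\hbox{or}\qquad f_j(u_i)=-\frac1r,$$
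according as $J$ is cyclic or a majority block. Then $\|u_i\|=1$, so $\|f_i\|\geq1$. Ball's theorem gives $\sum w_i/\|f_i\|\geq1$, whence all $\|f_i\|=1$. For one cyclic block the unit ball is a parallelotope, and equal weights give (\ref{eqn:cube}). For $n$ single blocks it is the cross-polytope.

\medskip

The proof of necessity occupies the rest of the paper. We assume that the planks cover $K$, and choose $u_i\in K$ with $f_i(u_i)=1$. Our first task is to verify (\ref{eqn:A}) for $a_i^\pm=\pm u_i$. The argument is the proof of Ball's theorem in \cite{ap}, with unequal widths, read in the case of equality.

\begin{proposition}
\label{p:sym}
We have $f_i(u_j)=f_j(u_i)$ for all $i,j$.
\end{proposition}

\begin{proof}
Define a linear map $T:\RR^n\to\RR^d$ by $Te_j=\sqrt{w_j}\,u_j$. By the Cauchy--Schwarz inequality $\|Tz\|\leq|z|$, so $T$ maps the Euclidean unit ball onto an ellipsoid contained in $K$. For an orthonormal basis $Y=(y_1,\ldots,y_n)$ of $\RR^n$ put
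$$\rho_i:=\frac{w_i}{f_i(Ty_i)},\qquad F(Y):=\sum_i\rho_i^2,$$
with $F=\infty$ if a denominator vanishes. For the standard basis $\rho_i=\sqrt{w_i}$ and $F=1$. Let $Y$ minimize $F$. Rotating $y_i,y_j$ in their plane and differentiating, we get
\begin{equation}
\label{eqn:crit}
\frac{\rho_i^3}{w_i}f_i(Ty_j)=\frac{\rho_j^3}{w_j}f_j(Ty_i).
\end{equation}

Suppose $F(Y)<1$. Put $v_j:=F(Y)^{-1/2}\rho_jTy_j$ and $\theta_i:=\rho_i^4/w_i>0$. All the points $\sum\e_jv_j$ lie in $K$, we have $f_i(v_i)>w_i$, and the matrix $\theta_if_i(v_j)$ is symmetric by (\ref{eqn:crit}). Choose signs maximizing
$$\sum_{i<j}\theta_if_i(v_j)\e_i\e_j-\sum_i\theta_im_i\e_i.$$
Comparing $\e$ with $\e^i$, we see that $x=\sum\e_jv_j$ satisfies $\e_i(f_i(x)-m_i)\geq f_i(v_i)>w_i$ for every $i$. Thus $x$ is not covered, a contradiction.

Hence the standard basis is a minimizer, and for this basis (\ref{eqn:crit}) is the assertion.
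\end{proof}

We may now use sections \ref{sec:signs} and \ref{sec:avg}. For a multiplier $\xi$ at $\e$, equation (\ref{eqn:face}) says that $f_\xi(u_j)=\|f_\xi\|\e_j$ for all $j$; that is,
\begin{equation}
\label{eqn:eig}
A\xi=\|f_\xi\|\,\e.
\end{equation}

\section{\bf Splitting the covering.}
\label{sec:split}

\begin{lemma}
\label{l:nonzero}
Every multiplier has $f_\xi\neq0$, and $A$ is invertible.
\end{lemma}

\begin{proof}
Suppose some $\e\in\G$ has a multiplier with $f_\xi=0$, and take one with minimal support $Q$. Clearly $|Q|\geq2$. Every linear relation $\xi'$ among the $f_i$, $i\in Q$, is proportional to $\xi$. Otherwise, moving along the line $\xi+t\xi'$ until a coordinate first vanishes, we would get a multiplier of the same kind with smaller support.

Fix $i\in Q$ and apply Proposition \ref{p:avg} with $\sigma=\e^i$ and $S=Q$. We get $\eta\neq0$, supported in $Q$, with $\sigma_j\eta_j\geq0$ and $f_\eta(u_j)=\|f_\eta\|\sigma_j$ for $j\in Q$. The signs show that $\eta$ is not proportional to $\xi$, so $f_\eta\neq0$. By the symmetry of $A$,
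$$0=\sum_k\eta_kf_\xi(u_k)=\sum_{j\in Q}\xi_jf_\eta(u_j)=\|f_\eta\|\Bigl(\sum_{j\in Q}|\xi_j|-2|\xi_i|\Bigr).$$
As this holds for every $i\in Q$, the set $Q$ has two elements $i,j$, and $\e_if_i=-\e_jf_j$. Since $\delta_i(\e)=\delta_j(\e)=0$, the planks $P_i$ and $P_j$ abut along a hyperplane through $x_\e$. This was excluded.

By (\ref{eqn:eig}), the range of $A$ now contains $\G$. Every index $i$ labels an edge of $\G$, so the range contains $\e-\e^i=\pm2e_i$ for every $i$.
\end{proof}

In particular the $f_i$ are linearly independent. Put $B:=A^{-1}$, and normalize the multipliers so that
\begin{equation}
\label{eqn:B}
\|f_{\xi(\e)}\|=1,\qquad \xi(\e)=B\e.
\end{equation}
For $j\in I(\e)$, (\ref{eqn:eig}) and (\ref{eqn:obtuse}) give
\begin{equation}
\label{eqn:row}
1=\sum_{k\in I(\e)}\e_j\e_kA_{jk}|\xi_k(\e)|\leq|\xi_j(\e)|.
\end{equation}
Thus the support of $\xi(\e)$ is exactly $I(\e)$. For $i\in I(\e)$ we have $\xi(\e^i)=\xi(\e)-2\e_iBe_i$. In coordinates this reads
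\begin{equation}
\label{eqn:diag}
|\xi_i(\e)|+|\xi_i(\e^i)|=2B_{ii},
\end{equation}
\begin{equation}
\label{eqn:off}
|\xi_j(\e)|-|\xi_j(\e^i)|=2\e_i\e_jB_{ij}\qquad(j\neq i).
\end{equation}

Call $i,j\in I(\e)$ {\it linked} if $A_{ij}\neq0$. If they are linked and distinct, then $j\notin I(\e^i)$ and $i\notin I(\e^j)$ by (\ref{eqn:obtuse}), so
\begin{equation}
\label{eqn:linked}
|\xi_i(\e)|=|\xi_j(\e)|=2\e_i\e_jB_{ij}>0.
\end{equation}

\begin{lemma}
\label{l:class}
Being linked is an equivalence relation on $I(\e)$. If $i,j\in I(\e)$ are not linked, then the class of $j$ is also a class of $I(\e^i)$, and $B_{ij}=0$.
\end{lemma}

\begin{proof}
Let $i,j,l\in I(\e)$ be distinct, with $l$ linked to both $i$ and $j$, and suppose $A_{ij}=0$. Put $\sigma=\e^i$. By (\ref{eqn:obtuse}), $j\in I(\sigma)$ and $l\notin I(\sigma)$. Then (\ref{eqn:off}), applied to the edge from $\sigma$ to $\sigma^j$, gives $\e_j\e_lB_{jl}\leq0$, contrary to (\ref{eqn:linked}). This proves transitivity.

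Now let $i,j\in I(\e)$ be unlinked, and let $Q$ be the class of $j$. By (\ref{eqn:obtuse}), $Q\subset I(\e^i)$. Suppose $k\in I(\e^i)\setminus Q$ is linked to $j$. Then $k\notin I(\e)$, so $A_{ik}\neq0$ by (\ref{eqn:flip}). Transitivity in $I(\e^i)$ gives $A_{ij}\neq0$, which is false. So $Q$ is a class of $I(\e^i)$. By (\ref{eqn:row}) and (\ref{eqn:linked}),
\begin{equation}
\label{eqn:size}
|\xi_j(\e)|\sum_{k\in Q}\e_j\e_kA_{jk}=1,
\end{equation}
and the same equation holds for $|\xi_j(\e^i)|$. Hence $B_{ij}=0$ by (\ref{eqn:off}).
\end{proof}

Note that (\ref{eqn:size}) holds for every class $Q$ and every $j\in Q$. We call distinct indices $i,j$ {\it neighbors} if $B_{ij}\neq0$. The connected components $J$ of this graph on $\{1,\ldots,n\}$ will be the blocks of Theorem \ref{th:ball}. The matrices $B$ and $A$ are block diagonal with respect to them, so $\Phi$ is a sum of functions of the restrictions $\e|_J$. Consequently
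\begin{equation}
\label{eqn:product}
\G=\prod_J\G_J,\qquad\G_J\subset\{\pm1\}^J,
\end{equation}
where each $\G_J$ is connected, and both $I(\e)\cap J$ and $\xi(\e)|_J$ depend only on $\e|_J$.

\begin{lemma}
\label{l:one}
For each component $J$ and each $\e\in\G$, the set $I(\e)\cap J$ is exactly one class.
\end{lemma}

\begin{proof}
The set is not empty, since $\xi(\e)|_J$ is the image of $\e|_J$ under an invertible matrix. By (\ref{eqn:linked}) it is a union of classes. Let $Q$ be one of them. By a step from $(\e,Q)$ we mean the passage to $(\e^i,Q^*)$, where $i\in Q$ and $Q^*$ is the class of $i$ in $I(\e^i)$. A neighbor of $i$ belongs to $I(\e)$ or to $I(\e^i)$ by (\ref{eqn:off}), and hence to $Q\cup Q^*$ by Lemma \ref{l:class}. Therefore the union of all classes reached from $(\e,Q)$ by successive steps contains the neighbors of each of its elements, and so contains $J$. On the other hand, by Lemma \ref{l:class} any other class of $I(\e)$ remains a class, different from the moving one, after every step. It is thus disjoint from this union, and from $J$.
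\end{proof}

\section{\bf The structure of a block.}
\label{sec:blocks}

We fix a component $J$ with $r$ elements. Until the end of the proof of Proposition \ref{p:block}, sign vectors and multipliers are restricted to $J$, and $I(\e)$ means $I(\e)\cap J$. Assume $r\geq2$. For $\e\in\G_J$ and $i\in I(\e)$, Lemma \ref{l:one}, (\ref{eqn:off}) and (\ref{eqn:linked}) give the rule
\begin{equation}
\label{eqn:rule}
I(\e)\setminus\{i\}=\{j\neq i:\e_i\e_jB_{ij}>0\}.
\end{equation}
Applying it to $\e^i$, we see that the remaining neighbors of $i$ form the set
$$M_i(\e):=I(\e^i)\setminus\{i\}=\{j\neq i:\e_i\e_jB_{ij}<0\}.$$

\begin{lemma}
\label{l:two}
For every $\e\in\G_J$ we have $|I(\e)|\geq2$. The sets $M_i(\e)$, $i\in I(\e)$, are nonempty, and they are either all equal or pairwise disjoint.
\end{lemma}

\begin{proof}
If $I(\e)=\{i\}$, then $A\xi(\e)=\e$ gives $|A_{ij}|=1$ for all $j\in J$. The index $i$ has a neighbor, which must lie in $I(\e^i)$. By (\ref{eqn:obtuse}), the sum in (\ref{eqn:size}), formed at $\e^i$ for the index $i$, is then at most $0$. This is impossible. Hence $|I(\e)|\geq2$ for all $\e\in\G_J$, and so no $M_i(\e)$ is empty.

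For the last assertion reverse indices so that $\e=(1,\ldots,1)$, and write $M_i=M_i(\e)$. These sets are disjoint from $I(\e)$. Suppose $k\in M_i\cap M_j$ with $i\neq j$. If $k'$ is another element of $M_i$, then $k,k'\in I(\e^i)$, so $B_{kk'}>0$. As $k\in I(\e^j)$, rule (\ref{eqn:rule}) gives $k'\in M_j$. Thus two of the sets which meet are equal.

It remains to see that $k\in M_l$ for any third $l\in I(\e)$. Put $\sigma=(\e^i)^k\in\G_J$, so that $k\in I(\sigma)$. We use (\ref{eqn:rule}) at $\sigma$ three times. Since $B_{kj}<0$, we get $j\in I(\sigma)$. Since $B_{jl}>0$, we get $l\in I(\sigma)$. Finally, since $k,l\in I(\sigma)$, we get $B_{kl}<0$, as required.
\end{proof}

\begin{proposition}
\label{p:block}
Let $r\geq2$. After renumbering and reversing indices, one of the following holds.

\noindent a) $r\geq3$, and $\G_J$ consists of the vectors $\pm\e^{(k)}$, $k=1,\ldots,r$, where $\e^{(k)}$ has $+1$ in the first $k$ places and $-1$ elsewhere. Moreover $I(\pm\e^{(k)})=\{k,k+1\}$, with indices modulo $r$.

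\noindent b) $r=2q-1\geq5$, and $\G_J$ consists of all $\e$ with $\sum\e_i=\pm1$. Moreover $I(\e)$ is the set of the $q$ places carrying the majority sign, and $A_{ij}=-1/r$ for $i\neq j$.
\end{proposition}

\begin{proof}
Suppose first that $|I(\e)|=2$ for all $\e\in\G_J$. Then each index has exactly two neighbors, so the neighbor graph on $J$ is a cycle. Number it cyclically and reverse indices so that $\e^{(0)}:=(-1,\ldots,-1)\in\G_J$ and $I(\e^{(0)})=\{r,1\}$. Changing the signs in places $1,2,\ldots,r$ in turn, we obtain the vectors $\e^{(k)}$, with $I(\e^{(k)})=\{k,k+1\}$. A second round gives their negatives. Every vertex of the connected graph $\G_J$ has degree two, so there are no others, and a) holds.

Now suppose that some $I(\e)$ has at least three elements. We distinguish the two alternatives of Lemma \ref{l:two}.

\medskip

\noindent{\sl Case I: at every $\e\in\G_J$ the sets $M_i(\e)$ are pairwise disjoint.} Let $i\in I(\e)$. No element of $I(\e)\setminus\{i\}$ is a neighbor of an element of $M_i(\e)$, while any two elements within one of these sets are neighbors. The two sets are therefore the connected components of the graph induced on the neighbors of $i$, and this graph does not depend on $\e$. Let ${\mathcal Q}$ be the family of subsets of $J$ which occur as $I(\e)$. We have shown that each index lies in exactly two of its members, so $\sum_{Q\in{\mathcal Q}}|Q|=2r$. By (\ref{eqn:linked}), $I(\e)$ determines $\xi(\e)$ up to a scalar factor. The multipliers span $\RR^J$ by Corollary \ref{c:avg}, so $|{\mathcal Q}|\geq r$. Since all $|Q|\geq2$, it follows that all $|Q|=2$. Thus this case does not occur.

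\medskip

\noindent{\sl Case II: at some $\e\in\G_J$ the sets $M_i(\e)$ are all equal to one set $M$.} Take $\e=(1,\ldots,1)$, put $Q=I(\e)$, and fix $i\in Q$. Then $I(\e^i)=\{i\}\cup M$ and $M_i(\e^i)=Q\setminus\{i\}$. For $k\in M$ the set $M_k(\e^i)$ contains $Q\setminus\{i\}$, and so equals it by Lemma \ref{l:two}. Hence $Q\cup M$ contains the neighbors of all its elements, and $J=Q\cup M$. The off-diagonal entries of $B$ are positive within $Q$ and within $M$, and negative between $Q$ and $M$. We reverse the indices in $M$ to make them all positive.

By (\ref{eqn:rule}), each $I(\sigma)$, $\sigma\in\G_J$, is now either the set of all plus places or the set of all minus places of $\sigma$. Put $q=|Q|$. Starting from $\e$, we can change any one of $q$ plus signs, then any one of $r-q+1$ minus signs, and so on. So $\G_J$ consists of all vectors with $q$ plus signs, for which $I$ is the set of plus places, and all vectors with $q-1$ plus signs, for which $I$ is the set of minus places. One of $q$ and $r-q+1$ is at least $3$. Reversing all indices interchanges these numbers, so we may assume $q\geq3$.

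Any three indices now lie in a common $I(\sigma)$. By (\ref{eqn:linked}) all off-diagonal entries of $B$ on $J$ have the same value $\beta>0$, and all nonzero $|\xi_j(\sigma)|$ equal $2\beta$. By (\ref{eqn:diag}), $B_{jj}=2\beta$. Therefore
$$\xi_j(\sigma)=\beta\Bigl(\sigma_j+\sum_{k\in J}\sigma_k\Bigr).$$
If $\sigma$ has $q$ plus signs this vanishes at the minus places, so $\sum\sigma_k=1$ and $r=2q-1$. Inverting $B$, we find that the diagonal entries of $A$ on $J$ are $r/(\beta(r+1))$ and the others are $-1/(\beta(r+1))$. Since $A_{jj}=1$, we obtain b).
\end{proof}

We can now complete the proof of Theorem \ref{th:ball}.

\begin{proof}
If $r=1$, then $\G_J=\{\pm1\}$ by Corollary \ref{c:avg}. Thus in all cases $\G_J=-\G_J$, and $I(-\e)=I(\e)$ on $\G$. By (\ref{eqn:delta}), $\delta_i(-\e)-\delta_i(\e)=2\e_im_i$. Every index lies in some $I(\e)$, so all $m_i=0$.

In case b) of Proposition \ref{p:block}, the equation $\delta_i(\e)=0$ now says that $\sum_{j\in J,\,j\neq i}w_j\e_j=0$ whenever $i$ is one of $q$ plus places. Interchanging a plus sign and a minus sign in two other places $j,k$, we get $w_j=w_k$. So the weights in $J$ are equal.

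For any component $J$ and $\e\in\G$, we have $f_i(x_\e)=\e_iw_i$ on $I(\e)$. Since $A$ is block diagonal and $A\xi(\e)=\e$,
$$\sum_{i\in J}|\xi_i(\e)|w_i=\sum_{i\in J}\xi_i(\e)f_i(x_\e)=\sum_{j\in J}w_j\e_j(A\xi(\e))_j=W_J.$$
By (\ref{eqn:linked}), $|\xi_i(\e)|$ is constant on $Q=I(\e)\cap J$, and so
$$\sum_{i\in J}\xi_i(\e)f_i=W_J\,\frac{\sum_{i\in Q}\e_if_i}{\sum_{i\in Q}w_i}.$$
The maximum of these functionals, as $\e|_J$ runs over $\G_J$, is $N_J$. Here $J$ is a single block if $r=1$, a cyclic block in case a), and a majority block in case b). Finally, by (\ref{eqn:product}) and (\ref{eqn:B}),
$$\sum_JN_J(x)=\max_{\e\in\G}f_{\xi(\e)}(x)\leq\|x\|,$$
which is (\ref{eqn:main}).
\end{proof}

\begin{corollary}
\label{c:ball}
Let finitely many planks of total relative width $1$ cover a centrally symmetric convex body $K\subset\RR^d$. Then they have at most $d$ directions, and the planks in each direction fit together to form one plank symmetric about the center of $K$. If $K$ is smooth or strictly convex, there is only one direction.
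\end{corollary}

\begin{proof}
Merge abutting planks as long as possible. The first assertion follows from Theorem \ref{th:ball}. Suppose that $n\geq2$ planks remain, and let $\e\in\G$. The supporting hyperplane $\{f_{\xi(\e)}=1\}$ contains the points $\e_1u_1$ and $\e_2u_2$, which are distinct because $A$ is invertible. So $K$ is not strictly convex. By Lemmas \ref{l:one} and \ref{l:two}, $\xi(\e)$ has at least two nonzero coordinates. Hence $f_{\xi(\e)}$ and $\e_1f_1$ define different supporting hyperplanes at $\e_1u_1$, and $K$ is not smooth.
\end{proof}

\noindent{\bf Remark.} Ball \cite{ball} deduced from his theorem that, given $n$ hyperplanes, a symmetric body $K$ contains a translate of $\frac1{n+1}K$ whose interior meets none of them. Theorem \ref{th:ball} describes the arrangements for which the factor cannot be increased. Indeed, the hyperplanes $\{f_i=m_i\}$, with $\|f_i\|=1$, meet every translate of $\frac1{n+1}K$ contained in $K$ precisely when the planks $\{|f_i-m_i|\leq\frac1{n+1}\}$ cover $\frac n{n+1}K$, and with respect to that body these planks have total relative width $1$. For smooth or strictly convex $K$, the hyperplanes must therefore be parallel and equally spaced.

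\end{document}
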